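\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Equality in Macbeath's inequality]{Only ellipsoids are extremal
  in Macbeath's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macbeath proved in 1951 that, among convex bodies of a given volume,
the ball is the hardest to approximate by inscribed polytopes with $N$
vertices. His inequality is the upper endpoint of a stochastic
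dominance for random polytopes. In the plane ellipses are the only
extremal bodies, but the proof in higher dimensions does not identify
the cases of equality. We show that ellipsoids are the only extremal
bodies in every dimension $n$ and for every $N>n$. We also prove a
stability estimate in the Banach-Mazur distance, whose order is optimal
for $n\neq3$ and optimal up to a logarithm for $n=3$.
\end{abstract}

\maketitle

\section{Introduction}

Macbeath's inequality concerns the largest polytopes that fit inside a
convex body $K\subseteq\R^n$. For $n\geq2$ and $N\geq n+1$, put
\begin{equation*}
  M_N(K)=\max\{\abs{\conv\{x_1,\ldots,x_N\}}:x_1,\ldots,x_N\in K\},
\end{equation*}
where $\abs{\cdot}$ is volume. If $K^*$ is a Euclidean ball with the
volume of $K$, then
\begin{equation}\label{Macbeath}
  M_N(K)\geq M_N(K^*);
\end{equation}
see \cite{Mac} and the survey \cite{Gru}. Since $M_N(K)/\abs{K}$ is an
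affine invariant, equality holds for every ellipsoid. The cases of
triangles and tetrahedra go back to Blaschke \cite{Bla} and Gross
\cite{Gro}. Sas \cite{Sas} proved \eqref{Macbeath} in the plane for all
$N$ and showed that only ellipses give equality. McKinney \cite{McK}
characterized ellipsoids by a related problem for simplices in
centrally symmetric bodies. As far as we know, the question of whether
\eqref{Macbeath} characterizes ellipsoids for $n\geq3$ and general $N$
has remained open since Macbeath's paper. One difficulty is that the
polytopes realizing $M_N(K^*)$ are known only for a few pairs $(n,N)$;
see \cite{HL}.

Inequality \eqref{Macbeath} is part of a stronger statement about
random polytopes. Let $[K]_N$ be the convex hull of $N$ independent
uniform points in $K$. Paouris and Pivovarov \cite{PP12,PP17} showed
that for all $\alpha\geq0$,
\begin{equation}\label{dominance}
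  \Pro\left(\abs{[K]_N}>\alpha\right)\geq
  \Pro\left(\abs{[K^*]_N}>\alpha\right).
\end{equation}
Pivovarov and Rebollo Bueno \cite{PRB} extended such dominance to
$\log$-concave functions, and a functional form of \eqref{Macbeath} is
due to Hoehner and Novaes \cite{HN}. Integrating \eqref{dominance} in
$\alpha$ gives Groemer's inequality for the expected volume
\cite{Groemer}, where equality is known to characterize ellipsoids.
Comparing the largest values of the two random variables gives
\eqref{Macbeath}. These values are attained with probability zero, so
strict inequality for the means says nothing about them. Our main
result settles the endpoint.

\begin{Th}\label{equality}
  Let $n\geq2$, $N\geq n+1$, and let $K\subseteq\R^n$ be a convex body.
  Then $M_N(K)=M_N(K^*)$ if and only if $K$ is an ellipsoid.
\end{Th}

Thus, unless $K$ is an ellipsoid, $[K]_N$ is larger than every
realization of $[K^*]_N$ with positive probability.

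Stability estimates are available for the moments of random simplices
\cite{AB}; we are not aware of one for \eqref{Macbeath} in general. Let
$B$ be the Euclidean unit ball, and set
\begin{align*}
  \delta_N(K)&=\frac{M_N(K)}{M_N(K^*)}-1,\\
  A(K)&=\inf\left\{\frac{\abs{K\triangle E}}{\abs{K}}:
  E\text{ an ellipsoid},\ \abs{E}=\abs{K}\right\},\\
  \varrho(K)&=\inf\{\lambda-1:a+TB\subseteq K\subseteq a+\lambda TB,\
  a\in\R^n,\ T\in GL(n)\}.
\end{align*}
Here $1+\varrho(K)$ is the Banach-Mazur distance from $K$ to the ball,
computed with concentric ellipsoids. Define $\omega_n(0)=0$ and, for
$t>0$,
\begin{equation*}
  \omega_2(t)=t^2,\qquad \omega_3(t)=\frac{t^2}{\log(e+1/t)},\qquad
  \omega_n(t)=t^{(n+1)/2}\quad(n\geq4).
\end{equation*}

\begin{Th}\label{stability}
  For $n\geq2$ and $N\geq n+1$ there is $c=c(n,N)>0$ such that every
  convex body $K\subseteq\R^n$ satisfies
  \begin{equation*}
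    \delta_N(K)\geq c\,A(K)^2\qquad\text{and}\qquad
    \delta_N(K)\geq c\,\omega_n(\varrho(K)).
  \end{equation*}
\end{Th}

For every $N$, the order of $\omega_n$ at zero is optimal when $n\neq3$,
and optimal up to the logarithm when $n=3$. The exponent of $A(K)$ is
optimal for $n=2$. The constant $c$ comes from a compactness argument
and is not explicit.

As in the proof of \eqref{dominance} and in \cite{PRB}, we use the
Steiner convexity of a polytope's
volume as a function of the vertices. Independent random vertices do not
detect the endpoint, so we use dependent ones. We rotate an optimal
polytope of the ball at random and carry its vertices to $\partial K$.
When $K$ is close to the ball, the second variation of the expected
volume is bounded below by a sum over edges. For a suitable choice of
the map onto $\partial K$, each term is positive on all spherical
harmonics of degree at least three, whatever the length of the edge.
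This is why the optimal polytope need not be known. Steiner convexity
then joins any extremal body to a neighborhood of the ball through
extremal bodies.

Several of these steps have precedents. Averaging over a rotating
polygon is the idea of Sas \cite{Sas}. Kallus \cite{Kal} combined
rotations with spherical harmonics to study lattice coverings by nearly
spherical bodies. The expansion about the ball, and the passage from
$L_2$ bounds to uniform ones, follow Fuglede \cite{Fug}. B\"or\"oczky
\cite{Bor} used continuous Steiner symmetrization to prove stability of
affine inequalities.

\section{Preliminaries}\label{prelim}

We fix $n$ and $N$. Positive constants $c,C$ depend only on these, and
may change from line to line. On the unit sphere $\Sp$ we write $\sigma$
for the uniform probability measure, $\norm{\cdot}_p$ for the norm of
$L_p(\sigma)$, $d$ for geodesic distance, and $\nabla$, $\dv$ for the
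gradient and divergence. Throughout, $U$ is a random element of $O(n)$
distributed according to Haar measure. We refer to \cite{Sch} for
background on convex bodies.

The functionals $\delta_N$ and $\varrho$ are affine invariant and
continuous on convex bodies in the Hausdorff metric. The second vanishes
exactly on ellipsoids, and $\varrho\leq n-1$ by John's theorem.

Say that $K$ is in \emph{standard position} if $\abs{K}=\abs{B}$, its
centroid is the origin, and its covariance matrix is a multiple of the
identity. Every convex body has such an affine image, unique up to an
orthogonal map. We write its radial function as $1+f$ and put
$h=\norm{f}_\infty$. Since volume, centroid and covariance are
continuous, $h$ tends to $0$ as $\varrho(K)$ does.

Suppose that $h\leq1/2$. In polar coordinates the conditions above read
$\int(1+f)^n\,d\sigma=1$ and $\int(1+f)^{n+\ell}Y\,d\sigma=0$, for all
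spherical harmonics $Y$ of degree $\ell\in\{1,2\}$. Hence
\begin{equation}\label{low}
  \int f\,d\sigma=-\frac{n-1}{2}\norm{f}_2^2+O(h\norm{f}_2^2),\qquad
  \abs{\int fY\,d\sigma}\leq C\norm{Y}_\infty\norm{f}_2^2.
\end{equation}
As $(1-h)B\subseteq K\subseteq(1+h)B$, the angle between a boundary
point of $K$ and an outer normal there has cosine at least
$(1-h)/(1+h)$. Its tangent equals $\abs{\nabla f}/(1+f)$ almost
everywhere, and so
\begin{equation}\label{lip}
  \norm{\nabla f}_\infty\leq6\sqrt h.
\end{equation}

We use the following facts about spherical harmonics; see
\cite{Groemer2,Mul}. Write $g=\sum_{\ell\geq0}g_\ell$ for the expansion
of $g\in L_2(\sigma)$. Then $\dv\nabla g_\ell=-\lambda_\ell g_\ell$,
where $\lambda_\ell=\ell(\ell+n-2)$. If $d(x,y)=\alpha$, then
\begin{equation}\label{cov}
  \E\,g_\ell(Ux)g_m(Uy)=
  \begin{cases}\norm{g_\ell}_2^2\,G_\ell(\alpha),&\ell=m,\\
    0,&\ell\neq m.\end{cases}
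\end{equation}
The zonal function $G_\ell$ satisfies
\begin{equation}\label{ode}
  G_\ell''+(n-2)\cot\alpha\;G_\ell'+\lambda_\ell G_\ell=0
\end{equation}
and is given by Laplace's formula
\begin{equation}\label{laplace}
  G_\ell(\alpha)=\E(\cos\alpha+\mathrm{i}\,\zeta\sin\alpha)^\ell.
\end{equation}
Here $\zeta$ is the first coordinate of a uniform point on
$\mathbb{S}^{n-2}$, so that $\E\zeta^2=1/(n-1)$; for $n=2$ it is a random
sign. In particular $\abs{G_\ell}\leq1$.

\section{Approximation of nearly spherical bodies}\label{local}

We begin by fixing an optimal polytope in the ball. The volume of a
convex hull is a convex function of each of its points (see
\S\ref{steiner}). Thus there is a polytope $P$ with
$\abs{P}=M_N(B)$ whose vertices $x_1,\ldots,x_k$, $k\leq N$, lie on
$\Sp$. No ellipsoid of smaller volume than $B$ contains $P$, since
otherwise an affine image of $P$ would be a larger polytope in $B$. By
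John's theorem, the origin is an interior point of $P$.

Triangulate $\partial P$ without adding vertices. We identify a simplex
of the triangulation with the $n$-tuple $I$ of indices of its vertices,
and write $x_I$ for the matrix with columns $x_i$, $i\in I$. Put
\begin{equation*}
  p_I=\frac{\abs{\det x_I}}{n!\abs{P}},\qquad
  w_i=\sum_{I\ni i}p_I,\qquad
  W(y_1,\ldots,y_k)=\sum_Ip_I\frac{\det y_I}{\det x_I}.
\end{equation*}
Then $p_I>0$, $w_i>0$, $\sum_Ip_I=1$ and $\sum_iw_i=n$. For
$\eta=(\eta_1,\ldots,\eta_k)\in(\R^n)^k$ and distinct $i,j\in I$, let
$x_I^{ij}(\eta)$ be $x_I$ with the columns $x_i,x_j$ replaced by
$\eta_i,\eta_j$, and let
\begin{equation*}
  W_2(\eta)=\sum_Ip_I\sum_{\{i,j\}\subseteq I}
  \frac{\det x_I^{ij}(\eta)}{\det x_I}.
\end{equation*}

\begin{Lemma}\label{expansion}
  There is $r_0>0$ such that if $r:=\max_i\abs{\eta_i}\leq r_0$, then
  \begin{equation*}
    \frac{\abs{\conv\{x_i+\eta_i\}_{i=1}^k}}{\abs{P}}\geq
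    1+\sum_iw_i\ip{x_i}{\eta_i}+W_2(\eta)-Cr\sum_i\abs{\eta_i}^2.
  \end{equation*}
\end{Lemma}

\begin{proof}
Let $y_i=x_i+\eta_i$. If $r_0$ is small, all ratios $\det y_I/\det x_I$
are positive and $0\in\conv\{y_i\}$. Consider the map from $\partial P$
to $\R^n\setminus\{0\}$ that is affine on each simplex and sends $x_i$
to $y_i$, followed by radial projection to $\Sp$. Shrinking $\eta$ to
zero shows that this map has degree one. It preserves the orientation
of every simplex, so it covers almost every point of $\Sp$ exactly once.
Hence the simplices $\conv\{0,y_i:i\in I\}$ have disjoint interiors, and
\begin{equation}\label{signed}
  \abs{\conv\{y_i\}}\geq\abs{P}\,W(y).
\end{equation}

By \eqref{signed} and the optimality of $P$, the restriction of $W$ to
$(\Sp)^k$ has a local maximum at $x=(x_1,\ldots,x_k)$, where it equals
$1$. Its gradient in the $i$th variable is therefore a multiple of
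$x_i$. The inner product of this gradient with $x_i$ is $w_i$, so the
gradient is $w_ix_i$. The quadratic part of the polynomial
$\eta\mapsto W(x+\eta)$ is $W_2$, and the lemma follows.
\end{proof}

We can now define the random polytopes. Let $K$ be in standard
position, and let $\xi:\Sp\to\R^n$ be a continuous map with
$\norm{\xi}_\infty\leq r_0$ and $x+\xi(x)\in K$ for all $x\in\Sp$. The
polytope
\begin{equation*}
  \conv\{Ux_i+\xi(Ux_i)\}_{i=1}^k
\end{equation*}
lies in $K$. It is congruent to $\conv\{x_i+\eta_i\}$, where
$\eta_i=U^{-1}\xi(Ux_i)$. Each $Ux_i$ has law $\sigma$, so taking
expectations in Lemma \ref{expansion} gives
\begin{equation}\label{average}
  \delta_N(K)\geq n\int\ip{\xi(x)}{x}\,d\sigma(x)+\mathcal B(\xi)
  -C\norm{\xi}_\infty\norm{\xi}_2^2,
\end{equation}
with $\mathcal B(\xi):=\E W_2(\eta)$. By the Cauchy-Schwarz inequality,
$\mathcal B$ is a continuous quadratic form on $L_2(\sigma;\R^n)$.

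For $g\in L_2(\sigma)$ and a smooth tangent vector field $\tau$ on
$\Sp$, write $gx+\tau$ for the map $x\mapsto g(x)x+\tau(x)$, and set
\begin{equation*}
  \mathcal Q(g,\tau)=-(n-1)\norm{g}_2^2-2\int g\dv\tau\,d\sigma
  -\norm{\tau}_2^2+\frac2n\,\mathcal B(gx+\tau).
\end{equation*}
This will be the second variation of the expected volume, when $g$
perturbs the ball and $\tau$ slides the vertices along the boundary.

\begin{Lemma}\label{positive}
  Let $g\in L_2(\sigma)$ be non-zero, with $g_0=g_1=g_2=0$. Then there
  is a smooth tangent field $\tau$ with $\mathcal Q(g,\tau)>0$.
\end{Lemma}

\begin{proof}
Fix $L\geq3$. Let $\kappa_\ell=1/\ell$ for $3\leq\ell\leq L$, let
$\kappa_\ell=0$ otherwise, and take
$\tau=\sum_\ell\kappa_\ell\nabla g_\ell$.

We first compute $\mathcal B(\xi)$ for $\xi=gx+\tau$. By continuity we
may assume in this computation that $g$ has finitely many non-zero
components. Fix $I$ and distinct $i,j\in I$. The vectors $x_i,x_j$ span
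a plane $\Pi$, and $\alpha=d(x_i,x_j)$ lies in $(0,\pi)$. Let $V$ be an
orthogonal map that fixes $\Pi$ pointwise. Replacing $U$ by $UV$ shows
that the law of $(\eta_i,\eta_j)$ is invariant under $V$. Hence so is
the bivector $\E\,\eta_i\wedge\eta_j$. Using the reflections in the
vectors of an orthonormal basis of $\Pi^\perp$, we see that
\begin{equation*}
  \E\,\eta_i\wedge\eta_j=\beta\,x_i\wedge x_j
\end{equation*}
for some $\beta\in\R$. Therefore $\E\det x_I^{ij}(\eta)=\beta\det x_I$.

To find $\beta$, let $\gamma$ be the unit speed great circle with
$\gamma(0)=x_i$ and $\gamma(\alpha)=x_j$. Put
\begin{equation*}
  a_\ell(s)=g_\ell(U\gamma(s)),\qquad a=\sum_\ell a_\ell,\qquad
  b=\sum_\ell\kappa_\ell a_\ell'.
\end{equation*}
The orthogonal projection of $U^{-1}\xi(U\gamma(s))$ onto $\Pi$ is
$a(s)\gamma(s)+b(s)\gamma'(s)$. Taking the determinant in $\Pi$ of these
vectors at $s=0$ and $s=\alpha$, we get
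\begin{equation*}
  \beta\sin\alpha=\E[a(0)a(\alpha)+b(0)b(\alpha)]\sin\alpha
  +\E[a(0)b(\alpha)-b(0)a(\alpha)]\cos\alpha.
\end{equation*}
By \eqref{cov}, $\E\,a_\ell(s)a_m(s')$ equals
$\norm{g_\ell}_2^2G_\ell(s'-s)$ if $\ell=m$ and vanishes otherwise.
Differentiating in $s$ and $s'$ yields
\begin{equation*}
  \beta=\sum_\ell\norm{g_\ell}_2^2\,\beta_\ell(\alpha),\qquad
  \beta_\ell=G_\ell-\kappa_\ell^2G_\ell''
  +2\kappa_\ell\cot\alpha\;G_\ell'.
\end{equation*}

Let $\nu$ be the law of $d(x_i,x_j)$ when $I$ is chosen with probability
$p_I$ and $\{i,j\}$ is a uniformly chosen pair in $I$. This is a
finitely supported probability measure on $(0,\pi)$. We have shown that
$\mathcal B(\xi)=\binom n2\sum_\ell\norm{g_\ell}_2^2\int\beta_\ell\,d\nu$.
Also
\begin{equation*}
  -\int g\dv\tau\,d\sigma=\sum_\ell\kappa_\ell\lambda_\ell\norm{g_\ell}_2^2,
  \qquad
  \norm{\tau}_2^2=\sum_\ell\kappa_\ell^2\lambda_\ell\norm{g_\ell}_2^2.
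\end{equation*}
Thus $\mathcal Q(g,\tau)=\sum_\ell\norm{g_\ell}_2^2\int q_\ell\,d\nu$,
where
\begin{equation*}
  q_\ell(\alpha)=-(n-1)+(2\kappa_\ell-\kappa_\ell^2)\lambda_\ell
  +(n-1)\beta_\ell(\alpha).
\end{equation*}

For $\ell>L$ we have $q_\ell=(n-1)(G_\ell-1)\geq-2(n-1)$. For
$3\leq\ell\leq L$, we substitute $\kappa_\ell=1/\ell$ and eliminate
$G_\ell''$ by \eqref{ode}. This gives
\begin{equation}\label{q}
  q_\ell(\alpha)=\frac{2\ell+n-2}{\ell^2}\Bigl[\ell(\ell-1)
    +(n-1)\bigl(\ell G_\ell(\alpha)+\cot\alpha\;G_\ell'(\alpha)\bigr)\Bigr].
\end{equation}
Put $z=\cos\alpha+\mathrm i\zeta\sin\alpha$. Then $\abs z\leq1$ and
$z+\cot\alpha\;\partial_\alpha z=\mathrm i\zeta/\sin\alpha$, so
\eqref{laplace} implies
\begin{equation*}
  \ell G_\ell+\cot\alpha\;G_\ell'
  =-\frac{\ell}{\sin\alpha}\,\E\bigl[\zeta\operatorname{Im}z^{\ell-1}\bigr].
\end{equation*}
Now
$\operatorname{Im}z^{\ell-1}=(\operatorname{Im}z)\sum_{m=0}^{\ell-2}z^m\bar z^{\,\ell-2-m}$.
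Almost surely $z$ is not real. Since $\ell\geq3$, the terms of the sum
then do not all have the same argument, and
$\abs{\operatorname{Im}z^{\ell-1}}<(\ell-1)\abs\zeta\sin\alpha$.
Consequently
\begin{equation*}
  \ell G_\ell+\cot\alpha\;G_\ell'>-\ell(\ell-1)\E\zeta^2
  =-\frac{\ell(\ell-1)}{n-1},
\end{equation*}
and the expression in \eqref{q} is positive on $(0,\pi)$. Its integral
$c_\ell>0$ against $\nu$ does not depend on $L$, and
\begin{equation*}
  \mathcal Q(g,\tau)\geq\sum_{\ell=3}^Lc_\ell\norm{g_\ell}_2^2
  -2(n-1)\sum_{\ell>L}\norm{g_\ell}_2^2.
\end{equation*}
The right side is positive for large $L$.
\end{proof}

The expression in \eqref{q} vanishes identically for $\ell=1,2$, as
affine invariance requires.

To apply Lemma \ref{positive} we need to rule out rapid oscillations of
$f$. We do so by letting each vertex move to a nearby point where $f$ is
large.

\begin{Lemma}\label{regular}
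  Let $K$ be in standard position with $h$ sufficiently small, and put
  $\Theta=\delta_N(K)+\norm f_2^2$. There is a Lipschitz function $v$ on
  $\Sp$ such that
  \begin{gather*}
    \norm{v-f}_\infty\leq h/2,\qquad\norm{\nabla v}_\infty\leq12\sqrt h,\\
    \norm{v-f}_1\leq C\Theta,\qquad\norm{\nabla v}_2^2\leq C\Theta.
  \end{gather*}
\end{Lemma}

\begin{proof}
Fix a value of $U$ and points $u_i\in\Sp$, and put $d_i=d(u_i,Ux_i)$.
The points $(1+f(u_i))u_i$ lie in $K$. For
$\eta_i=U^{-1}(1+f(u_i))u_i-x_i$ we have
\begin{equation*}
  \abs{\eta_i}\leq\abs{f(u_i)}+d_i,\qquad
  \ip{x_i}{\eta_i}=(1+f(u_i))\cos d_i-1\geq f(u_i)-d_i^2.
\end{equation*}
By Lemma \ref{expansion}, there is a constant $C_1$ such that
\begin{equation}\label{move}
  \delta_N(K)\geq\sum_iw_i\bigl(f(u_i)-C_1f(u_i)^2-C_1d_i^2\bigr)
\end{equation}
whenever $h+d_i\leq r_0$ for all $i$.

Let $\varphi=f-C_1f^2$. For small $h$ we have
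$\norm{\varphi-f}_\infty\leq h/4$, and $\varphi$ is $12\sqrt h$-Lipschitz
by \eqref{lip}. Put $t_0=\min\{1/(2C_1),1/288\}$, and for $0<t\leq t_0$
consider the Hopf-Lax transform
\begin{equation*}
  \varphi_t(x)=\max_{u\in\Sp}\Bigl(\varphi(u)-\frac{d(u,x)^2}{2t}\Bigr).
\end{equation*}
It is increasing in $t$ and locally Lipschitz in $(t,x)$. The Lipschitz
bound on $\varphi$ gives
\begin{equation*}
  0\leq\varphi_t-\varphi\leq72th\leq h/4,
\end{equation*}
and shows that a maximizer $u$ satisfies $d(u,x)\leq12t\sqrt h$. At a
point of differentiability $(t,x)$, comparison with the function given
by a fixed maximizer $u$ shows that
$\partial_t\varphi_t=d(u,x)^2/(2t^2)$ and
$\abs{\nabla\varphi_t}=d(u,x)/t$. Hence, almost everywhere,
\begin{equation}\label{HJ}
  \partial_t\varphi_t=\tfrac12\abs{\nabla\varphi_t}^2,\qquad
  \abs{\nabla\varphi_t}\leq12\sqrt h.
\end{equation}

If $h$ is small, we may take for $u_i$ in \eqref{move} a maximizer for
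$\varphi_{t_0}(Ux_i)$. This gives
$\delta_N(K)\geq\sum_iw_i\varphi_{t_0}(Ux_i)$ for every $U$, and so
$\delta_N(K)\geq n\int\varphi_{t_0}\,d\sigma$. By \eqref{low},
$\int\varphi\,d\sigma\geq-C\norm f_2^2$. Recalling that
$\delta_N(K)\geq0$ by \eqref{Macbeath}, we obtain from \eqref{HJ}
\begin{equation*}
  \frac12\int_0^{t_0}\norm{\nabla\varphi_t}_2^2\,dt
  =\int(\varphi_{t_0}-\varphi)\,d\sigma\leq C\Theta.
\end{equation*}
Thus for some $t\in(0,t_0)$ the function $v=\varphi_t$ satisfies
$\norm{\nabla v}_2^2\leq C\Theta$ and
$\norm{\nabla v}_\infty\leq12\sqrt h$. The other two bounds follow from
$\varphi\leq v\leq\varphi_{t_0}$ and
$\norm{\varphi-f}_1=C_1\norm f_2^2$.
\end{proof}

\begin{Prop}\label{near}
  There are $h_0,c>0$ such that every convex body $K$ in standard
  position with $h\leq h_0$ satisfies
  \begin{equation*}
    \delta_N(K)\geq c\norm f_2^2\qquad\text{and}\qquad
    \delta_N(K)\geq c\,\omega_n(h).
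  \end{equation*}
\end{Prop}

\begin{proof}
Suppose that the first inequality fails for all $h_0$ and $c$. Then
there are bodies $K_j$ in standard position, with radial functions
$1+f_j$, such that
\begin{equation*}
  h_j=\norm{f_j}_\infty\to0,\qquad\varepsilon_j:=\norm{f_j}_2>0,\qquad
  \delta_N(K_j)=o(\varepsilon_j^2).
\end{equation*}
The functions $v_j$ given by Lemma \ref{regular} satisfy
\begin{equation*}
  \norm{\nabla v_j}_2\leq C\varepsilon_j,\qquad
  \norm{v_j-f_j}_2^2\leq\norm{v_j-f_j}_\infty\norm{v_j-f_j}_1
  \leq Ch_j\varepsilon_j^2.
\end{equation*}
By Rellich's theorem, after passing to a subsequence,
$f_j/\varepsilon_j$ converges in $L_2$ to some $g$ with $\norm g_2=1$. By
\eqref{low}, $g_0=g_1=g_2=0$. Let $\tau$ be the field given by Lemma
\ref{positive}, and define
\begin{equation*}
  \psi_j(x)=\frac{x+\varepsilon_j\tau(x)}{\abs{x+\varepsilon_j\tau(x)}},
  \qquad
  \xi_j(x)=\bigl(1+f_j(\psi_j(x))\bigr)\psi_j(x)-x.
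\end{equation*}
Then $x+\xi_j(x)\in\partial K_j$ and $\norm{\xi_j}_\infty\to0$.

For large $j$, the map $\psi_j$ is a diffeomorphism of $\Sp$. It is
within $O(\varepsilon_j)$ of the identity, and its Jacobian is
$1+\varepsilon_j\dv\tau+O(\varepsilon_j^2)$; the implied constants here
depend on $\tau$. The operators $u\mapsto u\circ\psi_j$ are uniformly
bounded on $L_2$ and converge to the identity on continuous functions.
Hence $(f_j\circ\psi_j)/\varepsilon_j\to g$ and
\begin{equation}\label{limit}
  \xi_j/\varepsilon_j\to gx+\tau\quad\text{in }L_2.
\end{equation}
A change of variables and \eqref{low} give
\begin{align*}
  \int f_j\circ\psi_j\,d\sigma
  &=\int f_j\,(1-\varepsilon_j\dv\tau)\,d\sigma+O(\varepsilon_j^3)\\
  &=-\varepsilon_j^2\Bigl(\frac{n-1}2+\int g\dv\tau\,d\sigma\Bigr)
  +o(\varepsilon_j^2).
\end{align*}
Since
$\ip{\xi_j}{x}=(1+f_j\circ\psi_j)(1+\varepsilon_j^2\abs\tau^2)^{-1/2}-1$,
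it follows that
\begin{equation*}
  \int\ip{\xi_j}x\,d\sigma=-\varepsilon_j^2\Bigl(\frac{n-1}2
  +\int g\dv\tau\,d\sigma+\frac12\norm\tau_2^2\Bigr)+o(\varepsilon_j^2).
\end{equation*}
Inserting this and \eqref{limit} in \eqref{average}, we obtain
\begin{equation*}
  \liminf_{j\to\infty}\frac{\delta_N(K_j)}{\varepsilon_j^2}\geq
  \frac n2\,\mathcal Q(g,\tau)>0,
\end{equation*}
a contradiction. This proves the first inequality.

For the second, assume $h>0$ and write $\delta=\delta_N(K)$. We now know
that $\Theta\leq C\delta$ in Lemma \ref{regular}. The function $v$ of
that lemma therefore satisfies $\norm{\nabla v}_2^2\leq C\delta$ and, by
\eqref{low}, $\abs{\int v\,d\sigma}\leq C\delta$. Choose $x\in\Sp$ with
$\abs{v(x)}\geq h/2$. Integration along the geodesics issuing from $x$
gives the standard estimate
\begin{equation*}
  \abs{v(x)-\int v\,d\sigma}\leq
  C\int\abs{\nabla v(y)}\,d(x,y)^{2-n}\,d\sigma(y).
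\end{equation*}
The region $d(x,y)\leq r$ contributes at most $Cr\sqrt h$. This is at
most $h/4$ if $r=c_0\sqrt h$ with a small constant $c_0$. By the
Cauchy-Schwarz inequality, the rest contributes at most
\begin{equation*}
  C\sqrt\delta\,\Bigl(\int_r^\pi s^{2-n}\,ds\Bigr)^{1/2}
  \leq C\sqrt\delta\,\frac{h}{\sqrt{\omega_n(h)}}.
\end{equation*}
Thus $h/4\leq C\delta+Ch\sqrt{\delta/\omega_n(h)}$. Since
$\omega_n(h)\leq h$, this implies $\delta\geq c\,\omega_n(h)$.
\end{proof}

\section{Chord movements and Steiner convexity}\label{steiner}

In the terminology of \cite{PP17,PRB}, the volume of a convex hull is
\emph{Steiner convex}. That is, for $\theta\in\Sp$ and
$y_1,\ldots,y_N\in\theta^\perp$, the function
\begin{equation}\label{SC}
  (s_1,\ldots,s_N)\mapsto
  \abs{\conv\{y_1+s_1\theta,\ldots,y_N+s_N\theta\}}
\end{equation}
is even and convex on $\R^N$; see \cite{Groemer,RS} and
\cite[\S4]{PRB}. Integrating over the chords of $K$ and applying a
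rearrangement inequality leads to \eqref{dominance}. Maximizing over
the chords leads to \eqref{Macbeath}. We need the continuous form of the
latter argument, based on the linear parameter systems of Rogers and
Shephard \cite{RS}.

\begin{Prop}\label{path}
  Let $K$ be a convex body and $\varepsilon>0$. There is a path of convex
  bodies, continuous in the Hausdorff metric, which starts at $K$, ends
  at a body $K'$ with $\varrho(K')<\varepsilon$, and along which
  $\delta_N$ is non-increasing.
\end{Prop}

\begin{proof}
Fix $\theta\in\Sp$, let $D$ be the projection of $K$ onto
$\theta^\perp$, and write
\begin{equation*}
  K=\{y+s\theta:y\in D,\ \abs{s-m(y)}\leq w(y)\}.
\end{equation*}
The functions $w+m$ and $w-m$ are bounded, concave and upper
semicontinuous. Hence the same is true of $w\pm tm$ for $t\in[-1,1]$,
and
\begin{equation*}
  K_t=\{y+(s+tm(y))\theta:y\in D,\ \abs s\leq w(y)\}
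\end{equation*}
is a convex body of volume $\abs K$ that depends continuously on $t$.
Moreover $K_1=K$, and $K_0$ is the Steiner symmetral of $K$ in the
direction $\theta$. We have
\begin{equation*}
  M_N(K_t)=\sup\abs{\conv\{y_i+(s_i+tm(y_i))\theta\}_{i=1}^N},
\end{equation*}
where the supremum is over $y_i\in D$ and $\abs{s_i}\leq w(y_i)$. By
\eqref{SC}, this is an even convex function of $t$. So $\delta_N(K_t)$
does not increase as $t$ moves from $1$ to $0$.

Some sequence of iterated Steiner symmetrals of $K$ converges to a ball
\cite[\S10.3]{Sch}. Concatenating finitely many of the paths just
constructed proves the proposition.
\end{proof}

\section{Main proofs}

Choose $\varrho_0>0$ so small that every body with
$\varrho(K)<\varrho_0$ has $h\leq\min\{h_0,1/2\}$ in standard position,
where $h_0$ is as in Proposition \ref{near}. For such a body,
\begin{equation*}
  A(K)\leq\int\abs{(1+f)^n-1}\,d\sigma\leq C\norm f_2,\qquad
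  \varrho(K)\leq\frac{1+h}{1-h}-1\leq4h.
\end{equation*}
The function $\omega_n$ is increasing and $\omega_n(4h)\leq C\omega_n(h)$.
Proposition \ref{near} therefore gives
\begin{equation}\label{localfinal}
  \delta_N(K)\geq c\max\{A(K)^2,\omega_n(\varrho(K))\}
  \qquad\text{whenever }\varrho(K)<\varrho_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{equality}]
Ellipsoids give equality by affine invariance. Conversely, suppose that
$\delta_N(K)=0$, and take the path of Proposition \ref{path} with
$\varepsilon=\varrho_0$. Since $\delta_N$ is non-negative and does not
increase along the path, it vanishes on the whole path. By
\eqref{localfinal}, the continuous function $\varrho$ takes no value in
$(0,\varrho_0)$ there. Its final value is less than $\varrho_0$, and so
is $0$. By the intermediate value theorem, $\varrho$ vanishes on the
whole path. In particular, $K$ is an ellipsoid.
\end{proof}

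\begin{proof}[Proof of Theorem \ref{stability}]
In view of \eqref{localfinal}, we may assume that
$\varrho(K)\geq\varrho_0$. By John's theorem, we may also assume that
$B\subseteq K\subseteq nB$. The bodies satisfying these two conditions
form a compact set by the Blaschke selection theorem. On this set
$\delta_N$ is continuous, and it is positive by Theorem \ref{equality}.
Hence $\delta_N(K)\geq c$. As $A(K)\leq2$ and $\varrho(K)\leq n-1$, both
estimates follow.
\end{proof}

\begin{proof}[Proof of the optimality statements]
For small $t>0$, let $K=\{x\in B:\ip{x}{e_n}\leq1-t\}$. Since
$M_N(K)\leq M_N(B)$,
\begin{equation*}
  \delta_N(K)\leq\frac{\abs B}{\abs K}-1\leq Ct^{(n+1)/2}.
\end{equation*}
Suppose that $a+TB\subseteq K\subseteq a+\lambda TB$, and put
$p=(1-t)e_n$. As $p\in\partial K$, we have $\abs{T^{-1}(p-a)}\geq1$. As
$a+TB\subseteq B$, we have $\abs{T^{-1}e_1}\geq1$. The points
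$p\pm\sqrt t\,e_1$ belong to $K$, so the parallelogram law gives
$\lambda^2\geq1+t$. Thus $\varrho(K)\geq ct$. This shows that $\omega_n$
is optimal for $n\geq4$, and optimal up to the logarithm for $n=3$.

Now let $n=2$, and let $K$ have radial function
$\rho(\phi)=1+t\cos((N+1)\phi)$. For small $t>0$ this is a convex body,
and $\abs K\geq\pi$. The only largest $N$-gons in the disc are the
regular ones, so a largest $N$-gon in $K$ is close to a regular one.
Take its vertices on $\partial K$, with angles $\phi_i$ in cyclic order,
and put $\Delta_i=\phi_{i+1}-\phi_i$ and
$s=\max_i\abs{\Delta_i-2\pi/N}$. Then
\begin{equation*}
  M_N(K)=\frac12\sum_{i=1}^N\rho(\phi_i)\rho(\phi_{i+1})\sin\Delta_i
  \leq M_N(B)-cs^2+Cts+Ct^2.
\end{equation*}
Here we used the strict concavity of the sine near $2\pi/N$, and the
fact that $\sum_i\cos((N+1)\phi_i)=0$ when $s=0$. Hence
$\delta_N(K)\leq Ct^2$.

To bound $A(K)$ from below, it suffices to consider ellipses $E$ close
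to $B$. The radial function of such an ellipse is
$1+Y+O(\norm Y_\infty^2)$, where $Y$ is a trigonometric polynomial of
degree at most two. Since $N+1>2$,
\begin{equation*}
  \abs{K\triangle E}\geq c(t+\norm Y_\infty)-C\norm Y_\infty^2\geq ct.
\end{equation*}
Thus $A(K)\geq ct$. Finally $A(K)\leq(1+\varrho(K))^2-1$, so
$\varrho(K)\geq ct$ as well. Neither exponent in Theorem \ref{stability}
can be lowered when $n=2$.
\end{proof}

\end{document}
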